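\documentclass[11pt,oneside,notitlepage]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gap}{\mathcal{G}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\Vb}{\bar V}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\begin{document}
\title{$L^1$-type relaxation for the Cahn--Hilliard equation on the line\\ at arbitrary energy}
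\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every integrable, finite-energy disturbance of the kink relaxes under the Cahn--Hilliard flow on the line. Earlier nonperturbative results require the energy to lie below that of three kinks. Here it is arbitrary, so the solution may pass through many metastable states and collisions. The excess mass stays bounded linearly in its initial value, and the diffusive rates set in after a waiting time that is exponential in the excess mass. The exponential is sharp. The main tools are Kato's inequality and a weighted energy estimate based on Hardy's inequality.
\end{abstract}

\section{Introduction}

We study large disturbances of a transition layer under the Cahn--Hilliard equation
\begin{equation}\label{ch}
u_t=\mu_{xx},\qquad \mu:=G'(u)-u_{xx},\qquad t>0,\ x\in\R,
\end{equation}
with initial data $u_0$. The potential $G$ has nondegenerate wells at $\pm1$ (Assumption~\ref{ass}), the model case being $G(u)=\frac14(1-u^2)^2$. The energy and the dissipation,
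\[
E:=\int e(u)\,\dd x\quad\text{with}\quad e(u):=\tfrac12u_x^2+G(u),\qquad D:=\int\mu_x^2\,\dd x,
\]
satisfy
\begin{equation}\label{diff}
\dot E=-D\qquad\text{and}\qquad\norm{u(t)-u(t')}_{\dot H^{-1}}\le\int_{t'}^tD^{1/2}.
\end{equation}
The kink $v$ is the odd, increasing solution of $v_{xx}=G'(v)$ that connects $-1$ to $1$. Its energy is $e_*=\int_{-1}^1\sqrt{2G}$. We write $v_c:=v(\cdot-c)$ and call $\E:=E-e_*\ge0$ the energy gap. We measure the distance to the kink by
\begin{align*}
M&:=\int|F|\,\dd x,\quad\text{where }F_x=u-v&&\text{(the first moment)},\\
V&:=\int|u-v|\,\dd x&&\text{(the excess mass)},
\end{align*}
with initial values $M_0$ and $V_0$. We set $M=\infty$ if $u-v$ has no integrable primitive.

Otto, Scholtes, and Westdickenberg \cite{OSW} showed that $M$ and $V$ remain bounded, and that $\E$ decays like $t^{-3/2}$ and $t^{-1/2}$, respectively, provided that
\begin{equation}\label{threshold}
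E(u_0)\le3e_*-\epsilon\qquad\text{for some }\epsilon>0.
\end{equation}
One of their motives was to find a distance that stays under control during coarsening. Condition \eqref{threshold}, however, leaves no room for three well-separated layers. Our main result removes it.

\begin{theorem}\label{t:main}
Let $G$ satisfy Assumption~\ref{ass} and let $E_0<\infty$ be arbitrary. Let $u$ solve \eqref{ch} with $u_0-v\in H^1(\R)$ and $E(u_0)\le E_0$. The following holds with constants that depend only on $G$ and $E_0$.
\begin{itemize}
\item[(i)] If $M_0<\infty$, then for all $t>0$
\begin{equation}\label{mainM}
M+t^{3/2}\,\E+t^{1/2}\norm{u-v}_\infty\le\exp\bigl(C\sqrt{M_0+1}\bigr).
\end{equation}
\item[(ii)] If $V_0<\infty$ and $\int(u_0-v)\,\dd x=0$, then for all $t>0$
\begin{equation}\label{mainV}
V\lesssim V_0+1.
\end{equation}
There is a time $T_*\le\exp(C(V_0+1))$ such that for $t\ge T_*$ the solution has exactly one zero $c(t)$, and
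\begin{equation}\label{rates}
\E\lesssim\frac{V_0^2+1}{t^{1/2}},\qquad D\lesssim\frac{V_0^2+1}{t^{3/2}},\qquad\norm{u-v_c}_\infty\lesssim\frac{V_0+1}{t^{1/2}}.
\end{equation}
Moreover $c(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The exponentials cannot be avoided, even for energies below $3e_*$.

\begin{proposition}\label{p:sharp}
For every large $L$ there are odd initial data with $E(u_0)<3e_*$, $V_0\lesssim L$, and $M_0\lesssim L^2$ such that $\E(t)\ge e_*$ for all $t\le e^{L/C}$.
\end{proposition}

\begin{remark}
In \cite{OSW} the first moment and the excess mass refer to the $L^2$-closest kink $v_{\tilde c}$. Under the normalization $\int(u-v)\,\dd x=0$, which can be arranged by a translation, we have $2|\tilde c|\le\norm{u-v_{\tilde c}}_1$. Also $|\tilde c|\lesssim V+1$, since $\norm{v_{\tilde c}-v}_2\le2\norm{u-v}_2$. Hence the two versions of $V+1$ are comparable.
\end{remark}

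\begin{remark}\label{r:below}
Case (ii) also improves on \cite{OSW} under \eqref{threshold}, where our proof gives $T_*\le C_\epsilon(V_0^4+1)$. The long-time rates in \cite{OSW} are $t^{-1}$ for $D$ and $t^{-3/8}$ in $L^\infty$, and the shift is only shown to be bounded. The rates in \eqref{rates} are those of the heat equation with integrable data.
\end{remark}

The same method applies to a pure phase.

\begin{corollary}\label{c:pure}
Let $u_0+1\in L^1\cap H^1$, $E(u_0)\le E_0$, and $A:=\norm{u_0+1}_1+1$. Then $\norm{u+1}_1\lesssim A$ for all $t$, and $E\lesssim A^2t^{-1/2}$ for $t\ge e^{CA}$.
\end{corollary}

\subsection{Remarks on the method}

As in \cite{OSW}, decay follows from a Nash inequality once $V$ is known to be bounded. The new difficulty is that additional layers attract each other and release mass. The forces are exponentially weak, but they act for an exponentially long time, and the mass they move is of order $V$. They cannot be treated as errors, so we use their signs, in two ways.

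First, a layer on the boundary of a long interval of one phase is pulled away from that interval. This gives $\mu$ a sign at the layer, and as a result the layer creates almost no \emph{overshoot}
\[
\Ov:=\int(|u|-1)_+\,\dd x.
\]
We bound $\Ov$ by applying Kato's inequality \cite{K} to a mollification of $u$. The test functions vanish on curves that enclose the layers, a device taken from \cite{OSW}. Because of the mollification they can be explicit supersolutions of a second order equation, and no Schauder theory is needed.

Second, the interaction energy of the layers is negative. We use this to bound the mass flux through the origin, the only other way in which $V$ can grow. To do so we localize the energy with a weight of size $1/|x|$, which is critical for Hardy's inequality.

\subsection{Previous results and optimality}

Stability of the kink under small, localized perturbations is due to Bricmont, Kupiainen, and Taskinen \cite{BKT}, Carlen, Carvalho, and Orlandi \cite{CCO}, and Howard \cite{H}. Kwon and Shim \cite{KS} recently proved asymptotic orbital stability for perturbations that are only small in $L^2$, for potentials close to the quartic one.

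The nonperturbative theory began with Otto and Westdickenberg \cite{OW}, who assume \eqref{threshold} and a finite $\dot H^{-1}$ distance. Scholtes and Westdickenberg \cite{SW} used it to study metastability on the torus. Biesenbach, Schubert, and Westdickenberg \cite{BSW} extended the $L^1$ theory of \cite{OSW} to two layers with energy at most $4e_*-\epsilon$. They also proved the bounds of Corollary~\ref{c:pure}, without a waiting time, for energy at most $2e_*-\epsilon$. To our knowledge, no earlier relaxation result on the line allows arbitrary energy.

Our elliptic estimates adapt known ideas: the force balance between layers \cite{CP}, and the comparison of $u$ with a profile that has the same zeros \cite{OR}. Proposition~\ref{p:sharp} is an instance of the energy method for slow motion \cite{BH,Gr}. It shows that $T_*$ and the prefactor of the energy decay in \eqref{mainM} are optimal up to the constant in the exponent. We do not track how the constants depend on $E_0$. We also do not claim that the bound on $M$ itself is sharp; under \eqref{threshold} it is linear in $M_0$ by \cite{OSW}.

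\subsection{Conventions and organization}

\begin{assumption}\label{ass}
The potential $G$ is smooth and even, $G(\pm1)=0$, $G>0$ elsewhere, $G'\le0$ on $[0,1]$, $\kappa:=G''(1)>0$, and $\int_1^\infty\sqrt G=\infty$.
\end{assumption}

Compared with \cite{OSW} we have added smoothness and the last condition. Since $\int\sqrt{2G(u)}\,|u_x|\le E$, that condition gives $\norm u_\infty\lesssim1$. By standard semilinear theory, \eqref{ch} has a unique global solution with $u-v\in C([0,\infty);H^1)$. It is smooth for $t>0$, with all derivatives of $u-v$ in $L^2$. If $V_0<\infty$, these derivatives are also in $L^1$ and $\int(u-v)\,\dd x$ is conserved.

\begin{notation}
The letter $C$ denotes positive constants that depend only on $G$ and $E_0$. We write $a\lesssim b$ for $a\le Cb$, $a\sim b$ for $a\lesssim b\lesssim a$, and $\wedge,\vee$ for minimum and maximum. The heat semigroup is $P_s:=e^{s\partial_x^2}$, and $w^s:=P_sw$. Spatial integrals without limits are over $\R$.
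\end{notation}

Section~\ref{s:V} proves case (ii) and Corollary~\ref{c:pure}, and Section~\ref{s:M} deduces case (i). The two main parabolic estimates are proved in Section~\ref{s:par}. Appendix~\ref{a:ell} contains the proofs of the elliptic estimates, and Appendix~\ref{a:sharp} that of Proposition~\ref{p:sharp}.

\section{Relaxation under bounded initial excess mass}\label{s:V}

We first state the ingredients and deduce case (ii). The shorter proofs follow in Subsection~\ref{ss:aux}.

\subsection{Elliptic estimates}

Fix a time $t>0$. Let $Z$ be the set of zeros of $u$, and put
\[
N:=\#Z,\quad\rho:=\dist(\cdot,Z),\quad\chi:=\sgn u,\quad f:=u-\chi,\quad h:=\chi\,v(\rho),\quad D_r:=\int_{-r}^r\mu_x^2.
\]
Off $Z$ we have $G(u)\sim f^2$. The components of $\R\setminus Z$ are called nodal intervals. Since $|u-v|\ge|v|$ wherever $u$ and $v$ have opposite signs,
\begin{equation}\label{wrong}
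\text{an interval on which $xu(x)<0$ has length at most $V+C$.}
\end{equation}

\begin{lemma}[Structure at small dissipation]\label{l:struct}
If $D\le1$, then
\begin{equation}\label{mu}
\norm\mu_2+\norm{u_x}_\infty+\norm{u_{xx}}_\infty\lesssim1,\qquad\norm\mu_\infty^2\lesssim\norm\mu_2D^{1/2}.
\end{equation}
For each $\epsilon>0$ there is $\delta>0$ such that $D\le\delta$ implies the following: $N\lesssim1$, the zeros are simple and at least $1/\epsilon$ apart, and $\norm{u-h}_\infty+\norm\mu_\infty\le\epsilon$.
\end{lemma}

In the next four lemmas we assume $D\le\delta$ with $\delta$ sufficiently small. The constants do not depend on $\delta$. We put $k(x):=e^{-|x|/C}$.

\begin{lemma}[Estimates away from the zeros]\label{l:bulk}
We have $|u|-1\lesssim\norm\mu_\infty$ and
\begin{gather}
|f|+|u_x|\lesssim k*|\mu|+e^{-\rho/C},\qquad|u_x|+|u_{xx}|\lesssim k*|\mu_x|+e^{-\rho/C},\label{bulk}\\
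(\chi f)(x)\lesssim\bigl(k*(\chi(x)\mu)_+\bigr)(x)+e^{-\rho(x)/C}.\label{oneside}
\end{gather}
\end{lemma}

\begin{lemma}[Force balance]\label{l:force}
Let $R:=G(u)-\frac12u_x^2-\mu f$, and let $[\chi](z)=\pm2$ be the jump of $\chi$ at $z\in Z$. For $p<q$ not in $Z$,
\begin{gather}
\Bigl|R(q)-R(p)-\sum_{z\in Z\cap(p,q)}[\chi](z)\,\mu(z)\Bigr|\lesssim\Bigl(\int_p^q\mu_x^2\Bigr)^{1/2},\label{force}\\
|R|\lesssim\mu^2+(k*|\mu|)^2+e^{-\rho/C}.\label{Rbulk}
\end{gather}
If $z\in Z$ is an endpoint of a nodal interval $I$ of length at least $\lambda$, then
\begin{equation}\label{sign}
\chi|_I\;\mu(z)\lesssim D^{1/2}+e^{-\lambda/C}.
\end{equation}
If $N=1$, then $|\mu(z)|\lesssim D^{1/2}$.
\end{lemma}

We call $r\in(0,\infty]$ \emph{admissible} if no zero satisfies $r/2\le|z|\le2r$, and define
\[
\Gap(r):=\int_{-r}^re(u)\,\dd x-e_*\,\#\bigl(Z\cap(-r,r)\bigr).
\]
Thus $\Gap(\infty)=E-Ne_*$. The point of the next lemma is that the upper bound contains no term linear in $\mu$.

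\begin{lemma}[Local energy gap]\label{l:gap}
For admissible $r$,
\begin{equation}\label{gap}
-C\Bigl(\sup_{|x|\le2r}|\mu|+D_r^{1/2}+e^{-r/C}\Bigr)\le\Gap(r)\le C\Bigl(\int_{-2r}^{2r}\mu^2+e^{-r/C}\Bigr).
\end{equation}
If $r$ is also sufficiently large, $w\in H^1(-r,r)$ vanishes on $Z$, and $\tilde u$ lies between $u$ and $h$, then
\begin{equation}\label{coerc}
\int_{-r}^rw_x^2+G''(\tilde u)w^2\gtrsim\int_{-r}^rw_x^2+w^2.
\end{equation}
\end{lemma}

\begin{lemma}[Nash's inequality]\label{l:nash}
We have
\begin{equation}\label{nash}
\norm\mu_2^2+|E-Ne_*|\lesssim(V+1)^{4/3}D^{1/3},\qquad\norm\mu_\infty^3\lesssim(V+1)D.
\end{equation}
If $N\ge2$, then
\begin{equation}\label{Dlow}
D\ge e^{-C(V+1)}.
\end{equation}
\end{lemma}

\subsection{Nonlinear ingredients and proof of \eqref{mainV} and \eqref{rates}}

The first ingredient needs no smallness. We use it to cross collisions.

\begin{lemma}[Bounded time intervals]\label{l:short}
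For $t\ge0$ and $\tau>0$,
\begin{gather}
V(t+\tau)\lesssim V(t)+\sqrt\tau,\qquad\norm{u(t+\tau)-P_{\kappa\tau}u(t)}_1\lesssim\sqrt\tau+V(t)/\tau,\label{short}\\
M(\tau)\lesssim M_0+\tau,\qquad V(\tau)\lesssim M_0/\sqrt\tau+\sqrt\tau,\label{shortM}\\
D(t+1)\lesssim E(t)-E(t+1).\label{Dpt}
\end{gather}
\end{lemma}

We call a compact time interval \emph{quiet} if $D\le\delta$ on it and the integral of $D$ over it is at most $\delta$. On a quiet interval the zeros are simple, so $N$ is constant and odd. In the next three propositions we shift time so that the quiet interval is $[0,T]$, and we set
\[
\Vb:=\sup_{[0,T]}V,\qquad X:=V(0)+\Vb^{19/20}+\delta^{1/10}\,\Vb.
\]
In the first two, $\delta$ is sufficiently small and $\Vb$ sufficiently large, depending on $G$ and $E_0$. The constants do not depend on $\delta$.

\begin{proposition}[Overshoot]\label{p:over}
On $[0,T]$ we have $\Ov\lesssim X$. If $N=1$, then also $V\lesssim X$.
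\end{proposition}

\begin{proposition}[Flux through the origin]\label{p:flux}
If $N\ge3$, there is $\Lambda\sim\Vb$ such that
\[
\int_0^{T/4}(D_\Lambda/\Lambda)^{1/2}\,\dd t\lesssim X\qquad\text{and}\qquad\int_0^T(D_\Lambda/\Lambda)^{1/2}\,\dd t\lesssim X+\log(T+2).
\]
\end{proposition}

Together they control the excess mass.

\begin{proposition}[Excess mass on quiet intervals]\label{p:quiet}
There is $\delta>0$, depending only on $G$ and $E_0$, such that $\Vb\lesssim V(0)+1$ on every quiet interval.
\end{proposition}

The last two ingredients concern the final stage.

\begin{lemma}[A single layer]\label{l:single}
If $D\le\delta$ and $Z=\{c\}$, then $\dot D\lesssim D^2$ and $\norm{u-v_c}_\infty\lesssim\norm\mu_\infty$.
\end{lemma}

\begin{lemma}[Selection of the limit]\label{l:shift}
If $\int(u-v)\,\dd x=0$ and \eqref{mainV} and \eqref{rates} hold, then $c(t)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, case (ii)]
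Fix $\delta$ as in Proposition~\ref{p:quiet} and write $A:=V_0+1$. Divide $[0,\infty)$ into boundedly many intervals, on each of which the energy drops by at most $\delta/C$. By \eqref{Dpt}, any compact part of such an interval that lies after its first unit of time is quiet. Applying \eqref{short} and Proposition~\ref{p:quiet} alternately gives \eqref{mainV}.

By \eqref{diff} and \eqref{Dlow}, the times at which $D>\delta$ or $N\ge3$ form a set of measure at most $e^{CA}$. At all other times \eqref{nash} gives $\E\lesssim A^{4/3}D^{1/3}$, that is, $\frac{\dd}{\dd t}\E^{-2}\gtrsim A^{-4}$. Since $\E$ is nonincreasing, $\E\lesssim A^2t^{-1/2}$ for $t\ge2e^{CA}$.

We may therefore choose $T_*\le e^{CA}$, with a larger $C$, such that for $t\ge T_*/2$ this bound holds, $\E\le e_*$, and, by \eqref{Dpt}, $D\le\delta$. By \eqref{gap} and \eqref{mu},
\begin{equation}\label{count}
E\ge Ne_*-CD^{1/4},
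\end{equation}
so $N=1$ at these times. Lemma~\ref{l:single} gives $D(t)\le e^{CE_0}D(t')$ for $T_*/2\le t'\le t$. Averaging over $t'\in[t/2,t]$ yields $D(t)\lesssim\E(t/2)/t\lesssim A^2t^{-3/2}$. The $L^\infty$ bound follows from Lemma~\ref{l:single} and \eqref{nash}. Lemma~\ref{l:shift} completes the proof.
\end{proof}

Under \eqref{threshold}, estimate \eqref{count} rules out $N\ge3$ as soon as $D$ is small in terms of $\epsilon$. The exceptional times then have measure at most $C_\epsilon$, which gives the bound on $T_*$ in Remark~\ref{r:below}.

\begin{proof}[Proof of Corollary~\ref{c:pure}]
Replace $v$ by the constant $-1$, so that $N$ is even. Lemmas~\ref{l:struct}--\ref{l:short} and the bound $\Ov\lesssim X$ hold with the same proofs, up to two changes. For \eqref{Dlow} one uses that a positive nodal interval has length at most $V$. If $N=0$, the test function in Section~\ref{ss:over} is constant. On a quiet interval, conservation of mass gives $V\le\int(u+1)+2\Ov\lesssim X$, and hence $\Vb\lesssim V(0)+1$ for small $\delta$. We conclude as in the first two paragraphs of the preceding proof, with $E$ in place of $\E$.
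\end{proof}

\subsection{Proofs of auxiliary results}\label{ss:aux}

\begin{proof}[Proof of Lemma~\ref{l:short}]
Let $H(u):=G'(u)-\kappa u$. Since $|H'(u)|\lesssim\sqrt{G(u)}$, we have $\norm{H(u)_x}_1\lesssim1$. With $K_\tau:=e^{-\tau\partial_x^4}P_{\kappa\tau}$, Duhamel's formula reads
\[
u(t+\tau)-v=K_\tau(u(t)-v)+\int_0^\tau\partial_xK_{\tau-\sigma}\bigl(H(u(t+\sigma))-H(v)\bigr)_x\,\dd\sigma.
\]
The operator $e^{-\tau\partial_x^4}$ is convolution with a rescaled Schwartz function. Hence, as operators on $L^1$,
\[
\norm{K_\tau}\lesssim1,\qquad\norm{\partial_xK_\tau}\lesssim\tau^{-1/2},\qquad\norm{K_\tau-P_{\kappa\tau}}\lesssim\tau\norm{\partial_x^4P_{\kappa\tau}}\lesssim\tau^{-1}.
\]
Together with $\norm{P_{\kappa\tau}v-v}_1\lesssim\sqrt\tau$, this gives \eqref{short}. For \eqref{shortM}, insert $u_0-v=F_x(0)$ and use the formula and its primitive.

With $\mathcal L:=-\partial_x^2+G''(u)$ we have $\mu_t=\mathcal Lu_t$, and so
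\begin{equation}\label{Ddot}
\dot D=-2\int u_t\,\mathcal Lu_t.
\end{equation}
Since $\norm{u_t}_2^2\le D^{1/2}\norm{u_{tx}}_2$, it follows that $\dot D\lesssim D$, which implies \eqref{Dpt}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:quiet}]
We may assume that $\Vb$ is large. It suffices to show $\Vb\lesssim X$, because we can then fix $\delta$ so small that the last two terms of $X$ are absorbed. For $N=1$ this is Proposition~\ref{p:over}, so let $N\ge3$.

Put $\zeta:=-\sgn(x)\,(1\wedge|x|/\Lambda)$ and $\tilde V:=\int|\zeta||u-v|$. Splitting at $|x|=\sqrt{\Lambda\tilde V}\wedge\Lambda$ gives $V\lesssim\tilde V+\sqrt{\Lambda\tilde V}$. Next,
\begin{equation}\label{pos}
\bigl(\sgn(x)(u-v)\bigr)_+\le(|u|-1)_++|v-\sgn x|
\end{equation}
implies $\tilde V\le\int\zeta(u-v)+2\Ov+C$. Finally,
\[
\frac{\dd}{\dd t}\int\zeta(u-v)=\frac1\Lambda\int_{-\Lambda}^\Lambda\mu_x\lesssim(D_\Lambda/\Lambda)^{1/2}.
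\]
On $[0,T/4]$, Propositions~\ref{p:over} and~\ref{p:flux} now give $\tilde V\lesssim X$. Since $X\lesssim\Vb$, we get $V\lesssim(\Vb X)^{1/2}$ there. Integrating \eqref{Dlow} over $[0,T/4]$ shows that $\log(T+2)\lesssim(\Vb X)^{1/2}$. Hence $\tilde V\lesssim(\Vb X)^{1/2}$ on all of $[0,T]$. This gives $\Vb\lesssim\Vb^{3/4}X^{1/4}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:single}]
Write $u_t=a\,u_x+w$ with $a\in\R$ chosen so that $w(c)=0$. We have $\mathcal Lu_x=\mu_x$ and $\int u_t\mu_x=\int\mu_{xx}\mu_x=0$. With \eqref{coerc} this gives
\[
\int u_t\,\mathcal Lu_t=\int w\,\mathcal Lw-a^2\int u_x\mu_x\ge\tfrac1C\norm w_2^2-Ca^2D^{1/2}.
\]
Let $\phi$ be a standard cutoff function centered at $c$ on scale $r\ge C$. Then $\int u_x\phi\ge1$ by Lemma~\ref{l:struct}, so testing $a u_x=\mu_{xx}-w$ with $\phi$ gives $|a|\lesssim r^{-1/2}D^{1/2}+r^{1/2}\norm w_2$. Optimizing in $r$ yields $a^2\lesssim D^{1/2}\norm w_2+\norm w_2^2$. Since $D$ is small, \eqref{Ddot} and Young's inequality give $\dot D\lesssim D^2$.

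Now let $w:=u-v_c$, so that $-w_{xx}+G''(\tilde u)w=\mu$ and $w(c)=0$. Test with $\phi^2w$, where $\phi:=e^{-\theta|x-x_0|}$. For a small constant $\theta$, \eqref{coerc} yields $|w(x_0)|\lesssim\norm{\phi w}_{H^1}\lesssim\norm{\phi\mu}_2\lesssim\norm\mu_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:shift}]
Here constants may depend on $V_0$. By \eqref{wrong}, $c$ is bounded. Fix $\theta\in(0,1)$. For $T_*\le t\le T$ let
\[
\zeta:=\operatorname{erf}\Bigl(|x|\big/\sqrt{4\kappa(T+\theta T-t)}\Bigr),
\]
which solves $\zeta_t+\kappa\zeta_{xx}=0$ for $x\ne0$. Then
\[
\frac{\dd}{\dd t}\int\zeta(u-v)=\int_{x\ne0}\zeta_{xx}\bigl(H(u)-H(v)-(u-v)_{xx}\bigr)+2\zeta_x(0+)\mu(0).
\]
We have $|\zeta_{xx}|\le C_\theta(T^{-1}\wedge|x|T^{-3/2})$ and $|H(u)-H(v)|\lesssim(u-v_c)^2+e^{-|x|/C}$. Also $\int(u-v_c)^2\lesssim t^{-1/2}$, and $|\mu(0)|\lesssim D^{1/2}\lesssim t^{-3/4}$ by Lemma~\ref{l:force}. Two integrations by parts bound the term with $(u-v)_{xx}$ by $C_\theta T^{-3/2}$. The right-hand side is thus at most
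\[
C_\theta\bigl(T^{-1}t^{-1/2}+T^{-3/2}+T^{-1/2}t^{-3/4}\bigr)
\]
in absolute value, and its integral over $[T_*,T]$ tends to zero as $T\to\infty$. At $t=T_*$ we have $\int\zeta(u-v)\to0$ by dominated convergence, so the same is true at $t=T$. At that time
\[
0=\int\zeta(u-v)+\int(1-\zeta)(u-v_c)+\int(1-\zeta)(v_c-v).
\]
The second term is $O(\sqrt\theta)$ by \eqref{rates}, and the third is $-2c(T)+o(1)$. Hence $\limsup|c|\lesssim\sqrt\theta$ for every $\theta$.
\end{proof}

\section{Relaxation under bounded initial first moment}\label{s:M}

Case (ii) brings the solution below the energy threshold. From then on we can use the following result, which combines \cite[Theorem 1.1(i) and Lemma 2.8]{OSW} with \cite[Lemma 1.3]{OW}.

\begin{theorem}[\cite{OSW}]\label{t:osw}
Suppose that $\E(0)\le e_*$, $M_0<\infty$, and $\int(u_0-v)\,\dd x=0$. Let $v_{\tilde c}$ be an $L^2$-closest kink to $u(t)$. Then for all $t>0$
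\[
M\lesssim M_0+1,\qquad\norm{u-v_{\tilde c}}_\infty^2\lesssim\E\lesssim\frac{M_0^2+1}{t^{3/2}},\qquad\tilde c^{\,2}\lesssim\frac{M_0^2+1}{t}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}, case (i)]
At time $t_1:=M_0+1$, estimate \eqref{shortM} gives $V\lesssim\sqrt{M_0+1}$. Moreover $\int(u-v)=0$, because $F\in W^{1,1}$. By case (ii) there is a time $t_2\in[t_1,\exp(C\sqrt{M_0+1})]$ with $\E(t_2)\le e_*$. By \eqref{shortM}, $M\lesssim t_2$ on $[0,2t_2]$. Hence \eqref{mainM} holds for $t\le2t_2$, since $\E$ and $u$ are bounded. For $t\ge2t_2$ it follows from Theorem~\ref{t:osw} with initial time $t_2$.
\end{proof}

\section{Proofs of parabolic estimates}\label{s:par}

Throughout this section $[0,T]$ is quiet, $\delta$ is small, and $\Vb$ is large. We prove Propositions~\ref{p:over} and~\ref{p:flux}.

\subsection{Motion of the layers}

Let $z_i(t)$ be the zeros. We replace them by smoother positions $x_i(t)$. Let $\phi$ be an even cutoff function with support in $[-1,1]$ that equals $1$ near $0$. Let $\ell$ be a large constant, to be fixed in Subsection~\ref{ss:flux}, and take $\delta$ small in terms of $\ell$. By Lemma~\ref{l:struct}, the function $a\mapsto\int u\,\phi((x-a)/\ell)\,\dd x$ is small at $a=z_i$, and its derivative has modulus at least $1$ for $|a-z_i|\le1$. It therefore has a unique zero $x_i$ with $|x_i-z_i|\le1$. Differentiating in time gives
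\begin{equation}\label{xdot}
|\dot x_i|\le C\ell^{-1/2}\Bigl(\int_{|x-x_i|\le\ell}\mu_x^2\Bigr)^{1/2}\le D^{1/2}.
\end{equation}

\begin{lemma}[Integral dissipation bound]\label{l:int}
Let $\beta(\tau):=\tau^{1/4}\wedge\Vb$. If $J\subset[0,T]$ is an interval of length at most $\tau$, then
\begin{equation}\label{ints}
\int_JD^{1/2}\lesssim\tau^{1/4}\beta,\qquad\int_J\norm\mu_2^2\lesssim\tau^{1/2}\beta^2,\qquad\int_J\norm\mu_\infty\lesssim\tau^{1/2}\beta.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_JD^{1/2}\le(\delta\tau)^{1/2}$ and $\norm\mu_2\lesssim1$, which gives the first two bounds when $\beta=\tau^{1/4}$.

For $\beta=\Vb$, note that $\Gap:=E-Ne_*$ satisfies $\dot\Gap=-D$ and, by \eqref{nash}, $D^{1/2}\lesssim\Vb^2|\Gap|^{-3/2}D$. The times with $|\Gap|\ge\eta$ thus contribute at most $C\Vb^2\eta^{-1/2}$ to $\int_JD^{1/2}$. The other times contribute at most $(2\eta\tau)^{1/2}$. The choice $\eta=\Vb^2\tau^{-1/2}$ gives the first bound. The second follows from \eqref{nash} and H\"older's inequality.

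In both cases the third bound follows from the first two and \eqref{mu}.
\end{proof}

For $\tau\ge\Vb$ we define a mollification time $s$ and a safety distance $\lambda$ by
\[
s:=\tau^{4/5},\qquad\lambda:=\alpha\sqrt\tau,\qquad\alpha:=\tau^{-1/20}+\delta^{1/5}(\beta\tau^{-1/4})^{1/2}.
\]
Then $\alpha\le1$, $\lambda\ge\tau^{1/20}\sqrt s$, and $0\le\lambda'\le\tau^{-1/2}$. By \eqref{xdot} and the geometric mean of our two bounds for $\int_JD^{1/2}$,
\begin{equation}\label{move}
|z_i(t)-z_i(t')|\le2+C\delta^{1/4}\tau^{3/8}\beta^{1/2}\le\lambda/4\qquad\text{for }|t-t'|\le\tau.
\end{equation}

Fix a reference time $t_*\in[0,T]$, and let $\tau:=|t-t_*|$ from now on, so that $s$ and $\lambda$ are functions of $t$. All errors below are bounded by a multiple of
\[
\Err:=\Bigl(\frac{\lambda D}\tau\Bigr)^{1/2}+\frac\lambda\tau\norm\mu_\infty+\frac1s\norm\mu_2^2+\Vb\tau^{-21/20}.
\]
By \eqref{ints}, the integral of the first three terms over a dyadic range of $\tau$ is at most $C\alpha^{1/2}\beta$. The dyadic sum is geometric on both sides of $\tau=\Vb^4$, and we obtain
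\begin{equation}\label{err}
\int_{\{\tau\ge\Vb\}}\Err\,\dd t\lesssim\Vb^{19/20}+\delta^{1/10}\Vb\le X.
\end{equation}

\subsection{Proof of the estimate for the overshoot}\label{ss:over}

Let $\rho_*$ and $\chi_*$ denote $\rho$ and $\chi$ at time $t_*$, and put
\[
B:=\{\rho_*>\lambda\},\qquad y:=\frac{\rho_*-\lambda}{\sqrt\tau},\qquad o:=(|u^s|-1)_+.
\]
The complement of $B$ has measure at most $C\lambda$. On $B$, estimate \eqref{move} gives $\rho\ge\frac34\lambda$ and $\chi=\chi_*$. In particular $u^s$ is close to $\chi_*$ there, and $o=(\chi_*(u^s-\chi_*))_+$.

\begin{lemma}[Kato's inequality]\label{l:kato}
Let $\tau\ge\Vb$. The function $w:=\mu^s-\kappa(u^s-\chi_*)$ satisfies
\begin{equation}\label{w}
s^{-1}\norm w_{L^1(B)}+\norm{w_{xx}}_{L^1(B)}\lesssim\Err.
\end{equation}
If $\Phi\in C^2([0,\infty))$ is bounded, increasing, and concave with $\Phi(0)=0$, then
\begin{equation}\label{kato}
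\frac{\dd}{\dd t}\int_B\Phi(y)\,o\le\int_B\Bigl(\Phi'(y)y_t+\frac\kappa{2\tau}\Phi''(y)\Bigr)o+C_\Phi\Err.
\end{equation}
If $N=1$, then \eqref{kato} also holds with $|u^s-\chi_*|$ in place of $o$.
\end{lemma}

\begin{proof}
\step{Step 1: Proof of \eqref{w}.} For $x\in B$,
\[
w(x)=P_s\bigl[G'(u)-\kappa(u-\chi(x))\bigr](x)-(u-v)^s_{xx}(x)-v^s_{xx}(x).
\]
At points $x'$ with $|x'-x|\le\frac23\rho(x)$ we have $\chi(x')=\chi(x)$ and $\rho(x')\ge\lambda/4$, so the bracket is $O(f^2)$. By \eqref{bulk}, $\int_{\{\rho\ge\lambda/4\}}f^2\lesssim\norm\mu_2^2+e^{-\lambda/C}$. At the remaining points the bracket is bounded. They contribute a Gaussian tail of size at most $Ce^{-\rho(x)/(C\sqrt s)}$, whose integral over $B$ is $O(\tau^{-10})$. Putting all derivatives on the heat kernel, we find for $j=0,2$ that
\[
\norm{\partial_x^jw}_{L^1(B)}\lesssim s^{-j/2}\bigl(\norm\mu_2^2+\Vb s^{-1}+s^{-1/2}\bigr).
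\]
This implies \eqref{w}.

\step{Step 2: Boundary values.} Let $x\in\partial B$. The nearest zero $z$ satisfies $|x-z|\le\frac54\lambda$. It is an endpoint of the nodal interval that contains $x$, which has length at least $\frac34\lambda$. By \eqref{sign} and the Cauchy--Schwarz inequality,
\[
\chi(x)\mu\lesssim(\lambda D)^{1/2}+e^{-\lambda/C}\qquad\text{on }[x-\lambda,x+\lambda].
\]
By \eqref{oneside} the same bound holds for $\chi f$ on $[x-\lambda/2,x+\lambda/2]$. Mollifying gives
\begin{equation}\label{wall}
o(x)\lesssim(\lambda D)^{1/2}+\tau^{-10}\lesssim\sqrt\tau\,\Err.
\end{equation}
If $N=1$, then $|\mu(z)|\lesssim D^{1/2}$, and \eqref{bulk} gives the same bound for $|u^s-\chi_*|$.

\step{Step 3: Proof of \eqref{kato}.} Since $\partial_tu^s=\mu^s_{xx}+\dot s\,u^s_{xx}$, on $B$ we have
\[
\bigl(\partial_t-(\kappa+\dot s)\partial_x^2\bigr)(u^s-\chi_*)=w_{xx}.
\]
Here $|\dot s|\le\kappa/2$, because $\tau$ is large. Approximating the positive part by smooth convex functions gives $o_t-(\kappa+\dot s)o_{xx}\le|w_{xx}|$, and likewise for the modulus. We test this with $\Phi(y)$, which vanishes on $\partial B$. The corners of $\rho_*$ in $B$ are concave, so $\partial_x^2\Phi(y)\le\Phi''(y)/\tau$ there. Each of the at most $2N$ points of $\partial B$ contributes $(\kappa+\dot s)\Phi'(0)\tau^{-1/2}o$. Now use \eqref{w} and \eqref{wall}.
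\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:over}]
Let $t_*\in[0,T]$. If $t_*\le\Vb$, then $\Ov(t_*)\le V(t_*)\lesssim X$ by \eqref{short}. Otherwise we apply \eqref{kato} on $[0,t_1]$, where $t_1:=t_*-\Vb$, with $\Phi'(y)=\exp(-(1+y)^2/\kappa)$. Since
\[
y_t=\frac y{2\tau}+\frac{\lambda'}{\sqrt\tau}\le\frac{1+y}\tau,
\]
the integral on the right-hand side of \eqref{kato} is nonpositive. At $t=0$, Jensen's inequality gives $\int o\le\Ov(0)\le V(0)$. At $t=t_1$ we have $\Phi(y)\gtrsim1$ outside a set of measure $C\sqrt{\Vb}$. With \eqref{err} we conclude that $\int o(t_1)\lesssim X$.

By \eqref{short}, $u(t_*)$ differs by $O(\sqrt{\Vb})$ in $L^1$ from
\[
P_{\kappa\Vb}u(t_1)=P_{\kappa\Vb-s}\,u^s(t_1),\qquad s=\Vb^{4/5}.
\]
Jensen's inequality now gives $\Ov(t_*)\lesssim X$.

If $N=1$, we repeat the argument with $|u^s-\chi_*|$. By \eqref{wrong}, $\norm{u(0)-\chi(0)}_1\lesssim V(0)+1$, so the initial term is again $O(X)$. We obtain $\norm{u(t_*)-\chi_*}_1\lesssim X$. The zero $z$ at time $t_*$ satisfies $2z=\int(u-\chi_*)-\int(u-v)$. Conservation of mass gives $|z|\lesssim X$, and hence $V(t_*)\lesssim X$.
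\end{proof}

\subsection{The mass within diffusive distance of the origin}

In this subsection and the next we take $t_*=0$, so that $\tau=t$. We put $t_0:=\Vb^{5/2}$ and
\[
\xi:=\frac x{\sqrt t},\qquad\psi:=\frac{|\xi|}{(1+\xi^2)^{3/4}},\qquad m(t):=\int\psi\,|\mu^s|\,\dd x+t^{1/4}(sD)^{1/2}.
\]
Up to errors, $m$ measures the mass that is within reach of the origin at time $t$. The next lemma expresses that this mass is absorbed only once.

\begin{lemma}\label{l:m}
If $T\ge t_0$, then $\displaystyle\int_{t_0}^Tm\,\frac{\dd t}t\lesssim X$.
\end{lemma}

\begin{proof}
For $t\ge t_0$ we have $\lambda\ge\Vb^{9/8}$. By \eqref{wrong}, $u(0)$ has a zero within distance $C\Vb$ of the origin, and on $B$ we have $\chi_*=\sgn x$ and $|x|\ge\lambda/2$. We will use that $t^{-3/4}(sD)^{1/2}\le\Err$ and $s\Vb t^{-2}\le\Err$.

\step{Step 1: Overshoot.} Apply \eqref{kato} with $\Phi'(y)=(1+y)^{-3/2}$. Now $y_t\le-y/(2t)$ and $y\le|\xi|+1$, so
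\[
\Phi'y_t+\frac\kappa{2t}\Phi''\le-\frac{(1+y)^{-1/2}}{Ct}\le-\frac\psi{Ct}.
\]
At time $t_0$ we have $\int o\le\Ov\lesssim X$. Outside $B$ we use $o\lesssim\norm\mu_\infty$, which contributes $O(\Err)$. Hence
\begin{equation}\label{oint}
\int_{t_0}^T\!\int\psi\,o\,\dd x\,\frac{\dd t}t\lesssim X.
\end{equation}

\step{Step 2: Conservation of mass.} Let $\zeta:=-\int_0^\xi(1+\sigma^2)^{-3/4}\dd\sigma$. This function is bounded, and
\[
\zeta_t=\sgn(x)\frac\psi{2t},\qquad0\le\sgn(x)\zeta_{xx}\le\frac{3\psi}{2t},\qquad\frac{\dd}{\dd t}\int\zeta(u-v)=\int\zeta_t(u-v)+\int\zeta_{xx}\mu.
\]
In the first term we replace $u-v$ by $g:=(u-v)^s$, at a cost $O(s\Vb t^{-2})$. For $|x|\le t^{9/20}$ we use $\psi\le t^{-1/20}$ and $\norm g_1\le\Vb$. For $|x|\ge t^{9/20}$ we use, as in \eqref{pos},
\[
\sgn(x)g\le-|g|+2o+2|v^s-\sgn x|.
\]
The last term has integral $O(t^{-10})$ over this range.

In the second term we replace $\mu$ by $\mu^s$, at a cost $\norm{\zeta_{xx}}_2\norm{\mu-\mu^s}_2\lesssim t^{-3/4}(sD)^{1/2}$. On $B$ we have $\sgn(x)\mu^s\le\kappa o+|w|$. The complement of $B$ contributes $O(\lambda\norm\mu_\infty/t)$. Altogether,
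\begin{equation}\label{cons}
\frac{\dd}{\dd t}\int\zeta(u-v)+\frac1{2t}\int\psi|g|\lesssim\frac1t\int\psi\,o+\Err.
\end{equation}

\step{Step 3: Conclusion.} At time $T$, \eqref{pos} gives $-\int\zeta(u-v)\lesssim\Ov+1\lesssim X$. At time $t_0$, \eqref{diff} gives
\[
\int\zeta(u-v)\lesssim V(0)+\norm{\zeta_x(t_0)}_2\,t_0^{1/2}\lesssim V(0)+\Vb^{5/8}.
\]
Integrating \eqref{cons} and using \eqref{oint}, we obtain $\int_{t_0}^T\int\psi|g|\,\dd x\,\dd t/t\lesssim X$. Finally, $\mu^s=\kappa g+\kappa(v^s-\sgn x)+w$ on $B$. Hence $m\lesssim\int\psi|g|+t\Err$, and \eqref{err} completes the proof.
\end{proof}

\subsection{Proof of the estimate for the flux}\label{ss:flux}

\begin{proof}[Proof of Proposition~\ref{p:flux}]
We will choose $\Lambda\sim\Vb$. Then
\begin{equation}\label{early}
\int_0^{T\wedge8t_0}(D_\Lambda/\Lambda)^{1/2}\lesssim(t_0/\Lambda)^{1/2}\lesssim\Vb^{3/4},
\end{equation}
so we may assume $T\ge8t_0$. Integrating \eqref{Dlow} gives $\log T\lesssim\Vb$. We can therefore fix $L\sim\Vb$, a large multiple of $\Vb$, such that each of the terms $e^{-L/C}$ below is at most $T^{-2}$.

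\step{Step 1: The chemical potential at the origin.} Since $N\lesssim1$, there are points $p\in[-L,-L/2]$ and $q\in[L/2,L]$ with $\rho(p),\rho(q)\gtrsim L$. By \eqref{wrong}, $\chi(p)=-1$ and $\chi(q)=1$, so the jumps of $\chi$ in $(p,q)$ add up to $2$. From \eqref{force} and \eqref{Rbulk} we obtain
\[
|\mu(0)|\lesssim(LD_{2L})^{1/2}+\sup_{|x|\le2L}\mu^2+T^{-2}.
\]
The supremum is at most $\norm\mu_\infty\bigl(|\mu(0)|+(2LD_{2L})^{1/2}\bigr)$, and $\norm\mu_\infty$ is small, so this term can be absorbed. Taking $\Lambda$ to be a large multiple of $L$, we get $\mu(0)^2\le\frac1{40}\Lambda D_\Lambda+CT^{-4}$. By $(a+b)^2\le\frac54a^2+5b^2$,
\begin{equation}\label{anchor}
\mu(\Lambda)^2+\mu(-\Lambda)^2\le\tfrac32\Lambda D_\Lambda+CT^{-4}.
\end{equation}

\step{Step 2: The weight.} We construct a smooth weight $\omega=\omega(x;x_1,\dots,x_N)$, even in $x$ and nonincreasing in $|x|$, with the following properties. We write $\omega^i:=\partial\omega/\partial x_i$.
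\begin{itemize}
\item[(a)] $\omega\sim1/(|x|\vee\Lambda)$, $|x\omega_x|\le\omega$, and $x^2|\omega_{xx}|\lesssim\omega$.
\item[(b)] $\omega_x=0$ if $|x|\le\Lambda$, or if $|x_i|/3\le|x|\le3|x_i|$ for some $i$.
\item[(c)] $\omega^i=0$ if $|x_i|\le\Lambda$. Otherwise $\omega^i$ has compact support, $\omega^i_x$ is supported where $|x|\sim|x_i|$, and $|\omega^i_x|\lesssim|x_i|^{-3}$.
\end{itemize}
Take smooth functions $\Psi_0$ and $\Xi$ with slopes in $[0,1]$. Let $\Psi_0$ vanish on $(-\infty,0]$ and have slope $1$ on $[1,\infty)$. Let $\Xi$ vanish on $[-2,2]$ and have slope $1$ outside $[-3,3]$. With $\sigma_i:=\log(|x_i|/\Lambda)$, define
\[
p_i:=\Psi_{i-1}(\sigma_i),\qquad\Psi_i:=p_i+\Xi(\Psi_{i-1}-p_i),\qquad\omega:=\Lambda^{-1}\exp\bigl(-\Psi_N(\log(|x|/\Lambda))\bigr).
\]
Each step keeps the slope in $[0,1]$, keeps the existing flat pieces, makes the function flat on $[\sigma_i-2,\sigma_i+2]$, and changes it by at most $3$. This gives (a) and (b). The derivative of $p+\Xi(\cdot-p)$ with respect to $p$ is supported within distance $3$ of $p$. By induction, $\partial\Psi_N(\sigma)/\partial\sigma_i$ vanishes unless $\sigma_i>0$ and $|\sigma_+-\sigma_i|\le C$. This gives (c).

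By (b), every $r>0$ with $\omega_x(r)\ne0$ or $\omega^i_x(r)\ne0$ is admissible and at least $\Lambda$. We consider the weighted energy gap
\begin{equation}\label{cake}
\mathcal W:=\int\omega\,e(u)-e_*\sum_j\omega(x_j)=-\int_\Lambda^\infty\omega_x(r)\,\Gap(r)\,\dd r.
\end{equation}
From $e(u)_t=(u_xu_t+\mu\mu_x)_x-\mu_x^2$ and $\omega_x(x_j)=0$ we obtain
\begin{equation}\label{Wdot}
\dot{\mathcal W}=-\underbrace{\int(\omega\mu_x^2+\omega_x\mu\mu_x)}_{=:Q}+\underbrace{\int(\omega_xu_x)_x\,\mu_x}_{=:I_1}-\underbrace{\sum_i\dot x_i\int_\Lambda^\infty\omega^i_x\,\Gap\,\dd r}_{=:I_2}.
\end{equation}

\step{Step 3: Hardy's inequality.} Let $\nu:=\sqrt\omega\,\mu$ and $\gamma:=\nu/\sqrt{|x|}$. Then
\[
Q=\int\nu_x^2-\frac{\omega_x^2}{4\omega^2}\nu^2,\qquad\nu_x^2-\frac{\nu^2}{4x^2}=|x|\gamma_x^2+\tfrac12\sgn(x)(\gamma^2)_x.
\]
Using the second identity for $|x|\ge\Lambda$ gives
\[
Q=\omega(0)\Bigl(D_\Lambda-\frac{\mu(\Lambda)^2+\mu(-\Lambda)^2}{2\Lambda}\Bigr)+\int_{|x|\ge\Lambda}|x|\gamma_x^2+\Bigl(1-\frac{x^2\omega_x^2}{\omega^2}\Bigr)\frac{\gamma^2}{4|x|}.
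\]
By \eqref{anchor} and (a), it follows that
\begin{equation}\label{S}
S:=\frac{D_\Lambda}\Lambda+\int_{|x|\ge\Lambda}\Bigl(|x|\gamma_x^2+\mathbf 1_{\{\omega_x=0\}}\frac{\gamma^2}{|x|}\Bigr)+T^{-2}\le CQ+CT^{-2}.
\end{equation}

Let $\mathcal D$ consist of $\Lambda$ and of those $|x_i|$ that exceed $\Lambda$. For $d\in\mathcal D$ we have $\gamma(\pm d)^2\lesssim S$. For $d=\Lambda$ this follows from \eqref{anchor}. Otherwise it follows from $\omega_x=0$ on $[d,3d]$ and from
\[
|\gamma(x)-\gamma(x')|^2\le S\,|\log(x/x')|\qquad\text{for }xx'>0,\ |x|,|x'|\ge\Lambda.
\]
The same inequality then gives $\gamma^2\lesssim S(1+|\log(|x|/d)|)$ for $|x|\ge\Lambda$. On this set, (a) implies $|\mu|\lesssim|x\gamma|$ and $|\mu_x|\lesssim|\gamma|+|x\gamma_x|$. We conclude that for $d\in\mathcal D$ and $r\lesssim d$
\begin{equation}\label{local}
\sup_{|x|\le r}|\mu|\lesssim d\,S^{1/2},\qquad D_r\lesssim d\,S,\qquad\int\frac{\mu_x^2}{x^2+\Lambda^2}\lesssim\frac S\Lambda.
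\end{equation}

\step{Step 4: The error terms.} On the support of $\omega_x$ we have $\rho\ge|x|/2$ and $|\omega_x|+|\omega_{xx}|\lesssim x^{-2}$. By \eqref{bulk} and \eqref{local},
\[
|I_1|\lesssim\int\frac{\mu_x^2+(k*|\mu_x|)^2}{x^2+\Lambda^2}+T^{-2}\lesssim\frac S\Lambda+T^{-2}.
\]
For $I_2$, let $d=|x_i|>\Lambda$ and let $r\sim d$ be admissible. Since $\norm\mu_2\lesssim1$,
\[
\int_{-2r}^{2r}\mu^2\lesssim\Bigl(\int_{-2r}^{2r}\mu^2\Bigr)^{1/2}\lesssim d^{3/2}S^{1/2}.
\]
Thus $|\Gap(r)|\lesssim d^{3/2}S^{1/2}$ by \eqref{gap} and \eqref{local}. Moreover $|\dot x_i|\lesssim\ell^{-1/2}(dS)^{1/2}$ by \eqref{xdot}. With (c) we get $|I_2|\lesssim\ell^{-1/2}S$, where the constant does not depend on $\ell$.

We now fix $\ell$ large. Since $\Lambda$ is large as well, \eqref{Wdot} and \eqref{S} show that
\begin{equation}\label{mono}
\dot W\le-S/C\qquad\text{for}\qquad W:=\mathcal W+C(T-t)T^{-2}.
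\end{equation}

\step{Step 5: Lower bound for $W$.} Let $\omega_x(r)\ne0$, and let $d$ be the largest element of $\mathcal D$ with $d\le r$. We claim that $\Gap(r)\ge-CdS^{1/2}$. For $r\le10d$ this follows from \eqref{gap} and \eqref{local}. For $r>10d$ the radius $5d$ is admissible and $\Gap(r)\ge\Gap(5d)$, because there are no zeros between the two radii. This proves the claim. By \eqref{cake},
\[
W\ge-CS^{1/2}\sum_{d\in\mathcal D}d\,\omega(d)\ge-CS^{1/2}.
\]
Hence $\dot W\le-W^2/C$ whenever $W<0$. Since $W$ stays finite up to time $T$, we must have $W(t)\ge-C/(T-t)$. With \eqref{mono} this gives
\begin{equation}\label{Sint}
\int_t^{t'}S\lesssim W_+(t)+\frac1{T-t'}\qquad\text{for }t<t'<T.
\end{equation}

\step{Step 6: Upper bound for $W$.} By \eqref{cake}, (a), and the upper bound in \eqref{gap},
\begin{equation}\label{Wup}
W\lesssim\int\omega\mu^2+T^{-1}.
\end{equation}
Let $b\ge\Lambda$. By \eqref{local}, the interval $[-\Lambda,\Lambda]$ contributes at most $Cb^2S$ to the integral. On the complement $\omega\mu^2=|x|\gamma^2$. For $x\ge\Lambda$ we have
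\[
\sqrt x\,|\gamma(x)|\lesssim\int_x^{x+2b}\sqrt{x'}\,|\gamma_x|\,\dd x'+\frac1b\int_{x+b}^{x+2b}\frac{|\mu^s|+|\mu-\mu^s|}{\sqrt{x'}}\,\dd x',
\]
and similarly for $x\le-\Lambda$. Young's convolution inequality yields
\[
\Bigl(\int\omega\mu^2\Bigr)^{1/2}\lesssim b\,S^{1/2}+b^{-1/2}\Bigl(\int_{|x|\ge b}\frac{|\mu^s|}{\sqrt{|x|}}+(sD)^{1/2}\Bigr).
\]
For $t\ge t_0$ we choose $b=\theta\sqrt t$ with a small constant $\theta$. This is allowed because $\sqrt{t_0}=\Vb^{5/4}$. Then $Y:=(tW_+)^{1/2}$ satisfies
\[
Y\le C\theta\,t\,S^{1/2}+\tilde m,\qquad\tilde m:=C_\theta\,m+C\sqrt{t/T}.
\]
Where $Y>0$, \eqref{mono} gives $t\frac{\dd}{\dd t}Y^2\le Y^2-t^2S/C$. If $Y\ge2\tilde m$, then $t^2S\gtrsim Y^2/\theta^2$, and we fix $\theta$ so small that $t\dot Y\le-Y$ in this case. If $Y<2\tilde m$, we use $t\dot Y\le Y/2$. In both cases
\[
t\dot Y\le-Y+3\tilde m.
\]
By \eqref{Wup}, $Y(t_0)^2\lesssim t_0/\Lambda+1\lesssim\Vb^{3/2}$. Lemma~\ref{l:m} therefore gives
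\begin{equation}\label{Yint}
\int_{t_0}^TY\,\frac{\dd t}t\lesssim X.
\end{equation}

\step{Step 7: Conclusion.} For $t\in[t_0,T/4]$, \eqref{Sint} and the Cauchy--Schwarz inequality give
\[
\int_t^{2t}S^{1/2}\lesssim Y(t)+\sqrt{t/T}.
\]
Integrating against $\dd t/t$ and using \eqref{Yint}, we find $\int_{2t_0}^{T/4}S^{1/2}\lesssim X$. Since $D_\Lambda/\Lambda\le S$, this and \eqref{early} prove the first assertion.

By \eqref{Yint} there is $t_1\in[T/8,T/4]$ with $Y(t_1)\lesssim X$. For $1\le\sigma\le3T/8$, \eqref{Sint} with $t=t_1$ and $t'=T-\sigma$ gives
\[
\int_{T-2\sigma}^{T-\sigma}S^{1/2}\lesssim X\sqrt{\sigma/T}+1.
\]
We sum over $\sigma=2^{-j}\cdot3T/8$. The remaining interval has length at most $2$, and there we use $D\le1$. This proves the second assertion.
\end{proof}

\appendix
\section{Proofs of the elliptic estimates}\label{a:ell}

\begin{proof}[Proof of Lemma~\ref{l:struct}]
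The energy bounds $G'(u)$ and $u_x$ in $L^2$, and hence $\mu$ in $H^{-1}$. Since $\norm\mu_2\lesssim\norm\mu_{H^{-1}}+D^{1/2}$, estimate \eqref{mu} follows by interpolation and from $u_{xx}=G'(u)-\mu$.

Consider a sequence $u_n$ with $E\le E_0$ and $D\to0$. Any sequence of translates has a subsequence that converges in $C^2_{\rm loc}$ to a bounded, finite-energy solution of $u_{xx}=G'(u)$. For this solution $G(u)-\frac12u_x^2$ is constant and integrable, hence zero. It is therefore $\pm1$ or $\pm v_a$ for some $a$. In each case the corresponding translates of $h_n$ have the same limit. Centering at a point where an assertion fails gives a contradiction. Finally, each zero carries energy at least $1/C$, so $N\lesssim1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bulk}]
At a maximum point of $u$ with $u>1$ we have $\mu\ge G'(u)\gtrsim u-1$, because $u-1$ is small. The case of a minimum is symmetric.

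Fix $\ell_1$ so large that on $\{\rho>\ell_1\}$ both $a:=G'(u)/f$ and $G''(u)$ are at least $\kappa/2$. On each component of this set,
\[
-f_{xx}+af=\mu\qquad\text{and}\qquad-(u_x)_{xx}+G''(u)u_x=\mu_x,
\]
with bounded boundary values. Comparison with the operator $-\partial_x^2+\kappa/2$ gives \eqref{oneside}, the bound for $f$, and the second bound for $u_x$. The other two bounds follow from $|w_x(x)|\lesssim\int_{x-1}^{x+1}(|w|+|w_{xx}|)$, applied to $w=f$ and $w=u_x$. For $\rho\le\ell_1+1$ all bounds follow from \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:force}]
Since $(G(u)-\frac12u_x^2)_x=\mu u_x$, we have $R_x=-\mu_xf$ off $Z$. At $z\in Z$ the function $R$ jumps by $[\chi](z)\mu(z)$. As $\norm f_2\lesssim1$, this gives \eqref{force}. Estimate \eqref{Rbulk} follows from \eqref{bulk}. Note also that $R\to0$ at $\pm\infty$, and that
\begin{equation}\label{crit}
f(q)^2\le C\bigl(R(q)+C\mu(q)^2\bigr)\qquad\text{if }u_x(q)=0.
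\end{equation}

For \eqref{sign} we may assume by symmetry that $I$ lies to the left of $z$ and that $\chi|_I=-1$. Let $p$ be the midpoint of $I$, or $-\infty$ if $I$ is unbounded. Let $q$ be a maximum point of $u$ in the next nodal interval, or $+\infty$ if that interval is unbounded. Then
\[
2\mu(z)\ge R(q)-R(p)-CD^{1/2}\ge-C\bigl(\norm\mu_\infty^2+e^{-\lambda/C}+D^{1/2}\bigr),
\]
and $\norm\mu_\infty^2\lesssim D^{1/2}$. For $N=1$, use \eqref{force} with $p=-\infty$ and $q=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gap}]
The operator $-\partial_x^2+G''(v)$ has the simple, even ground state $v_x$ with eigenvalue $0$, and essential spectrum $[\kappa,\infty)$. It is therefore coercive on odd functions, that is, on $H^1_0(0,\infty)$. Take a partition $\phi_1^2+\phi_2^2=1$ of $[0,\ell_1]$ with $\phi_1=1$ on $[0,\ell_1/2]$ and $\phi_1(\ell_1)=0$. The localization error is $O(\ell_1^{-2})\int w^2$, and $G''(v)\ge\kappa/2$ on the support of $\phi_2$. For large $\ell_1$ this gives
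\[
\int_0^{\ell_1}w_x^2+G''(v)w^2\gtrsim\norm w_{H^1(0,\ell_1)}^2\qquad\text{if }w(0)=0.
\]
Apply this on both sides of each zero, use $G''(h)\ge\kappa/2$ elsewhere, and recall that $\tilde u-h$ is small. This proves \eqref{coerc}.

For bounded $r$, \eqref{gap} is trivial, so let $r$ be large and $J:=(-r,r)$. With $w:=u-h$, Taylor's formula gives
\[
\int_Je(u)=\int_Je(h)+\int_J\mu w+[u_xw]_{-r}^r-\frac12\int_J\bigl(w_x^2+G''(\tilde u)w^2\bigr).
\]
The profile $h$ consists of truncated kinks, so $\int_Je(h)\le e_*\#(Z\cap J)+Ce^{-r/C}$. By \eqref{bulk}, the boundary terms are at most $C\int_{-2r}^{2r}\mu^2+Ce^{-r/C}$. Now \eqref{coerc} and Young's inequality give the upper bound.

For the lower bound we may assume that $J$ contains $n\ge1$ zeros. Let $q_0=-r$ and $q_n=r$, and let $q_1,\dots,q_{n-1}$ be extremal points of $u$ between consecutive zeros. Since $e(u)\ge\sqrt{2G(u)}\,|u_x|$,
\[
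\int_{q_{j-1}}^{q_j}e(u)\ge e_*-Cf(q_{j-1})^2-Cf(q_j)^2.
\]
Finally,
\begin{equation}\label{fq}
f(q_j)^2\lesssim\sup_{|x|\le2r}|\mu|+D_r^{1/2}+e^{-r/C}.
\end{equation}
For $j=0,n$ this follows from \eqref{bulk}. For the other $j$ it follows from \eqref{crit}, from \eqref{force} on $(q_j,r)$, and from \eqref{Rbulk} at $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nash}]
Since $\mu=G'(u)-G'(v)-(u-v)_{xx}$, we have $\norm{\mu^s}_2\lesssim s^{-1/4}V$ for $s\ge1$. Also $\norm{\mu-\mu^s}_2\lesssim(sD)^{1/2}$. The choice $s=((V+1)^2/D)^{2/3}$ gives the bound for $\norm\mu_2$. The rest of \eqref{nash} follows from \eqref{mu} and from \eqref{gap} with $r=\infty$.

If $N\ge2$, then $N\ge3$, and $u>0$ on $(z_1,z_2)$ while $u<0$ on $(z_2,z_3)$. By \eqref{wrong}, one of these intervals has length at most $V+C$: the first if $z_2\le0$, and the second otherwise. At an extremal point $q$ of $u$ in this interval we have $u_x(q)=0$ and, by \eqref{fq} and \eqref{mu}, $|f(q)|\lesssim D^{1/8}$. On the interval $|f_{xx}|\lesssim|f|+D^{1/4}$, and $|f|\to1$ at its endpoints. Gronwall's lemma gives $1\lesssim e^{C(V+1)}D^{1/8}$, which is \eqref{Dlow}.
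\end{proof}

\section{Proof of Proposition~\ref{p:sharp}}\label{a:sharp}

Let $u_0:=\pm v(\dist(\cdot,\{-L,0,L\}))$, with signs $-,+,-,+$ on the four nodal intervals. These data are odd and satisfy $E(u_0)<3e_*$, $V_0\lesssim L$, and $M_0\lesssim L^2$.

Suppose that $\norm{u(t)-u_0}_\infty\le\frac12$. Then $u\ge0$ on $[-3L/4,-L/4]$. Put $\Gamma(u):=|\int_u^1\sqrt{2G}|$, so that $\Gamma(u)\lesssim G(u)$ on this interval. For $0\le r\le L/4$ let
\[
j(r):=\int_{|x+L/2|\le r}e(u)\,\dd x,\qquad\Gamma_r:=\Gamma\bigl(u(-\tfrac L2-r)\bigr)+\Gamma\bigl(u(-\tfrac L2+r)\bigr).
\]
Then $j'\gtrsim\Gamma_r$. If $\Gamma_r>j(r)+\eta$ for all such $r$, then $j(L/4)\ge\eta(e^{L/C}-1)$. This contradicts $j<3e_*$ for $\eta:=3e_*/(e^{L/C}-1)$. Hence $j(r)\ge\Gamma_r-\eta$ for some $r$. The same argument applies to $-u$ around $L/2$. On the three remaining intervals we use $e(u)\ge\sqrt{2G(u)}\,|u_x|$. Adding up, the terms with $\Gamma$ cancel and we obtain
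\[
E(t)\ge3e_*-2\eta.
\]
By \eqref{diff} and interpolation,
\[
\norm{u(t)-u_0}_\infty\lesssim\norm{u(t)-u_0}_{\dot H^{-1}}^{1/4}\norm{(u(t)-u_0)_x}_2^{3/4}\lesssim(\eta t)^{1/8}.
\]
By continuity, our assumption therefore holds up to time $1/(C\eta)$. Until then $\E\ge2e_*-2\eta\ge e_*$. \qed

\end{document}
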